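\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand\N{{\mathbb N}}
\newcommand\K{{\mathbb K}}
\newcommand\E{{\mathscr E}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Relations in almost all degrees]{Small images of Golod-Shafarevich algebras with relations in almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that polynomially many arbitrary relations in each degree can
  be imposed on an infinite dimensional algebra of polynomial growth,
  over any field. The degrees need only be large and avoid a fixed set
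  with $O(n^\delta)$ elements up to $n$, where $\delta>0$ is as small as
  we please. Smoktunowicz and Bartholdi had obtained this conclusion over
  algebraically closed fields, for degrees confined to a doubly
  exponential sequence of windows.

  Under their hypotheses, with at most $k^d$ relations of degree $k$, we
  lower the bound on the Gelfand-Kirillov dimension from $45d$ to
  $2.01d+7$.

  We then show, by counting parameters, that no bound smaller than $d$ is
  possible.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{quote}
  \raggedright Which relations can be imposed on an infinite dimensional
  algebra of polynomial growth?\par
  \raggedleft (after \emph{Zelmanov})
\end{quote}

Golod and Shafarevich~\cite{golod,golod-s} proved in 1964 that a graded
algebra with few defining relations is infinite dimensional, whatever
these relations are. The algebras obtained in this way are very large.
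Zelmanov~\cite[Problem~5]{zelmanov} asked if each of them can be cut down
to an infinite dimensional algebra of polynomial growth, and
Smoktunowicz~\cite{s:generic} showed that in general it cannot.

Growth is measured as follows. For an algebra $B$ over a field $\K$,
generated by a finite dimensional subspace $X$, put
$v(n)=\dim(\K+X+\cdots+X^n)$. The \emph{Gelfand-Kirillov dimension}
\[\GKdim B=\limsup_{n\to\infty}\frac{\log v(n)}{\log n}\]
does not depend on $X$, and $B$ has \emph{polynomial growth} if it is
finite; see~\cite{krause-l}.

Let $A=\K\langle x,y\rangle$ be the free algebra, and let $D(k)$ be a
space of homogeneous relations of degree $k$, for each $k\ge1$. We write
$A/\langle D\rangle$ for the algebra with all these relations.
Smoktunowicz and Bartholdi~\cite{sb} proved that $A/\langle D\rangle$ has
an infinite dimensional image of Gelfand-Kirillov dimension at most $45d$
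if $\K$ is algebraically closed, $\dim D(k)\le k^d$ with $d\ge50$, and the
degrees in which $D(k)\ne0$ are severely restricted. These degrees must
satisfy $k\ge18d\log k$ and lie in the windows
$(\frac32 2^n,\frac74 2^n]$; and any two of them, $j<k$, that lie in
different windows must satisfy $k\ge j^{1000}$. Thus only $O(\log\log n)$
windows below $n$ may be occupied.

We show that sparseness is not needed: almost all degrees may be occupied
at once. Let $\omega(k)$ be the least number of terms $\pm2^i$, with
$i\ge0$, whose sum is $k$. For $0<\eps\le1$, call $k\ge1$
\emph{$\eps$-exceptional} if $\omega(k)<\eps\log k$. There are at most
$9n^{\eps\log(8/\eps)}$ such integers up to $n$
(Lemma~\ref{lem:exceptional}), and this exponent tends to $0$ with $\eps$.

\begin{mainthm}[Relations in almost all degrees]\label{thm:main}
  For all $\eps\in(0,1]$ and $d\in\N$ there is an integer $N$ with the
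  following property. Let $\K$ be any field, and suppose that
  \begin{enumerate}
  \item $D(k)=0$ if $k<N$;
  \item $D(k)=0$ if $k$ is $\eps$-exceptional;
  \item $\dim D(k)\le k^d$ for all $k$.
  \end{enumerate}
  Then $A/\langle D\rangle$ has an infinite dimensional graded image of
  Gelfand-Kirillov dimension at most $4000(d+5)/\eps^2$.
\end{mainthm}

If the set of degrees is somewhat thin, its position plays no role at all.

\begin{maincor}[Thin sets of degrees]\label{cor:thin}
  For every $\delta\in(0,1)$ there is a constant $G$, and for every
  $d\in\N$ an integer $N$, with the following property. Let $\K$ be any
  field. Suppose that $D(k)=0$ for $k<N$, that $\dim D(k)\le k^d$ for all
  $k$, and that
  \[\#\{k\le n\colon D(k)\ne0\}\le n^{1-\delta}\qquad\text{for all }n.\]
  Then $A/\langle D\rangle$ has an infinite dimensional graded image of
  Gelfand-Kirillov dimension at most $G(d+7)$.
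\end{maincor}

For example, the relations may sit in all large square degrees, or in all
large powers of $2$. The same method gives a better bound when the degrees
come in well separated windows, which may be placed anywhere.

\begin{mainthm}[Separated windows]\label{thm:windows}
  Let $\K$ be any field, let $d\ge50$ and $\Lambda\ge10$, and let
  $2\le N_1<N_2<\cdots$ be integers with $N_1\ge18d\log N_1$ and
  $N_{j+1}\ge N_j^\Lambda$. Suppose that $\dim D(k)\le k^d$ for all $k$,
  and that $D(k)=0$ unless $N_j\le k\le\frac54N_j$ for some $j$.

  Then $A/\langle D\rangle$ has an infinite dimensional graded image of
  Gelfand-Kirillov dimension at most
  \[2+\frac{2\Lambda}{\Lambda-3}(d+2).\]
\end{mainthm}

This contains the theorem of~\cite{sb} quoted above. Indeed, take
$\Lambda=1000$ and let $N_j$ be the least degree of a relation in the
$j$th occupied window, extending the sequence if it is finite. The bound
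$45d$ becomes $2.01d+7$, and the field is arbitrary.

The presentation $A/\langle D\rangle$ is called a \emph{Golod-Shafarevich
presentation} if $1-2t+\sum_k\dim D(k)t^k<0$ for some $t\in(0,1)$. This
holds with $t=3/4$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:thin}
once $N$ is large. Our results extend to more than two generators, by
setting the other generators to zero.

In the opposite direction we prove the following.

\begin{mainthm}[Lower bound]\label{thm:lower}
  Let $\K$ be any field and let $r_1,r_2,\ldots\in\N$. There are
  relations with $\dim D(k)\le r_k$ such that every infinite dimensional
  image of $A/\langle D\rangle$, graded or not, satisfies
  \[v(n)\ge\sum_{k=1}^n\frac{r_k}{2k}\qquad\text{for all }n,\]
  with respect to the generators $x,y$.
\end{mainthm}

A polynomial bound on the number of relations is therefore exactly the
right hypothesis in Theorem~\ref{thm:main}. Taking $r_k=\lfloor
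k^d\rfloor$ in all permitted degrees, we also see that the bounds in
Theorem~\ref{thm:main} (for small $\eps$) and Theorem~\ref{thm:windows}
cannot be lowered below $d$. We do not close the gap between $d$ and about
$2d$ in Theorem~\ref{thm:windows}. We also leave open the following.

\begin{question}
  Does $A/\langle D\rangle$ have an infinite dimensional image of
  polynomial growth under hypotheses \textup{(1)} and \textup{(3)} of
  Theorem~\ref{thm:main} alone, if $N$ is large in terms of $d$?
\end{question}

We expect that it need not. In our construction, relations in the
exceptional degrees would impose more equations than there are unknowns.
This, however, is only a heuristic.

The closest earlier results, after~\cite{sb}, are due to Smoktunowicz.
In~\cite{s:noetherian} she obtains images of linear growth when there are
finitely many relations, and in~\cite{s:entropy} she allows
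superpolynomially many relations, at the price of faster growth. Both
papers require an algebraically closed field, a gap around every power of
$2$, and widely separated windows.

The idea of satisfying relations by linear conditions on longer and longer
blocks comes from Lenagan and Smoktunowicz~\cite{lenagan-s} and
from~\cite{sb}. We describe the ideal dually, by linear forms and their
contractions, as Gubarev~\cite{gubarev} does in his construction of a nil
algebra of Gelfand-Kirillov dimension two. The periodic placement of the
forms imitates Toeplitz sequences~\cite{jacobs-k}.
Theorem~\ref{thm:lower} uses generic relations, as in~\cite{s:generic},
and the standard factorization of a linear form into matrices, as
in~\cite{nisan}.

\subsection{Notation}
Logarithms are in base $2$, and $\N=\{0,1,2,\dots\}$. An \emph{interval}
is a non-empty finite set of consecutive elements of $\N$, and its
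\emph{length} is its cardinality. The space of homogeneous elements of
degree $k$ in $A$ is $A(k)$.

For a finite set $X\subset\N$, let $A(X)$ be the vector space whose basis
is the set of maps $X\to\{x,y\}$. Then $A(X\sqcup X')=A(X)\otimes A(X')$.
By listing the points of $X$ in increasing order we identify $A(X)$ with
$A(|X|)$. The dual of a space $V$ is $V^*$.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
Think of $\N$ as the set of positions in an infinite word. We partition it
into finite \emph{cells}, and put a non-zero linear form on $A(S)$ for
each cell $S$. The ideal $\E$ consists of the elements that are killed by
the tensor product of these forms, wherever they are placed. The desired
image is $A/\E$.

For example, take the cells $\{2t,2t+1\}$, each with the form
``coefficient of $xy$ minus coefficient of $yx$''. Every interval of
length $3$ contains a cell, so $\E$ contains the cube of every element of
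degree $1$. There are only two ways to place an interval of length $k$,
and each end of it cuts at most one cell, which gives $1\le\dim
A(k)/\E(k)\le5$.

In general we proceed as follows.
\begin{itemize}
\item In~\S\ref{ss:E} we define $\E$ and bound the growth of $A/\E$.
\item In~\S\ref{ss:forms} each placement $I$ of a relation is assigned to
  a single cell, its \emph{host}. All the resulting equations are linear,
  which is why the field is arbitrary. They can be solved if the host has
  more points in $I$ than the ends of $I$ cut off from the other cells.
\item In~\S\ref{ss:tiling} we construct the cells. Those of rank $n$ have
  about $Cn$ points and recur with period $2^{n+1}$. They are shaped like
  Cantor sets, so that an interval of length $k$ sees only $O(\log k)$
  points of a very large cell. This keeps the growth polynomial.
\item In~\S\ref{ss:hosts} we find the hosts. If $k$ is not exceptional,
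  the two ends of an interval of length $k$ cannot both fall close to
  cells of large rank. Nothing else about the degrees is used.
\end{itemize}
Theorem~\ref{thm:main} and its corollary are proved in~\S\ref{ss:proof}.
Theorem~\ref{thm:windows} follows in~\S\ref{ss:windows} from a simpler
choice of cells, and Theorem~\ref{thm:lower} is proved
in~\S\ref{ss:lower}.

\section{Constructing $\E$ from a tiling}\label{ss:E}

A \emph{tiling} is a partition of $\N$ into finite sets, called
\emph{cells}, together with a \emph{rank} $\rk S\in\N$ for each cell $S$.
We require that cells of the same rank be translates of one another, and
that cells of rank $0$ be single points.

A \emph{filling} of the tiling consists of a non-zero form $\phi_n\in
A(w)^*$ for each rank $n$ that occurs, where $w$ is the size of the cells
of rank $n$. We regard $\phi_n$ as a form on $A(S)$ for every cell $S$ of
rank $n$.

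Let $I$ be an interval of length $k$. For a cell $S$ of rank $n$ that
meets $I$, put
\[W(S,I)=\{f\mapsto\phi_n(f\otimes g)\colon g\in A(S\setminus I)\}
  \subseteq A(S\cap I)^*.\]
Then
\begin{equation}\label{eq:cut}
  1\le\dim W(S,I)\le2^{\min\{|S\cap I|,\,|S\setminus I|\}}.
\end{equation}
Let $W(I)\subseteq A(I)^*=A(k)^*$ be the tensor product of the spaces
$W(S,I)$ over all cells that meet $I$. Define
\[\E(k)=\{f\in A(k)\colon W(I)\text{ annihilates $f$ for every interval
    $I$ of length }k\},\]
and $\E=\bigoplus_{k\ge1}\E(k)$.

\begin{lemma}\label{lem:ideal}
  The space $\E$ is an ideal, and $\E(k)\ne A(k)$ for every $k$.
\end{lemma}
\begin{proof}
  If $I\subseteq I'$, then $W(I')\subseteq W(I)\otimes A(I'\setminus
  I)^*$, as one sees cell by cell. Let $f\in\E(k)$, let $g,h$ be
  monomials, and place $gfh$ on an interval $I'$. Applying the inclusion
  to the interval $I$ occupied by $f$, we see that $W(I')$ annihilates
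  $gfh$. The second claim holds because $W(I)\ne0$.
\end{proof}

The \emph{$n$-view} of $I$ consists of $I$ and the cells of rank at most
$n$ that meet $I$, with their ranks, all taken up to a common translation.
It determines the set of points of $I$ that lie in cells of higher rank.
It therefore determines the number
\begin{equation}\label{eq:cost}
  c_n(I)=\sum_{\rk S>n}|S\cap I|+
  \sum_{\rk S\le n}\min\{|S\cap I|,|S\setminus I|\}.
\end{equation}
Cells of rank at most $n$ that are contained in $I$ contribute nothing
to~\eqref{eq:cost}. In particular, neither do cells of rank $0$.

\begin{lemma}\label{lem:growth}
  For every filling and all $k,n$, we have $\dim A(k)/\E(k)\le\sum
  2^{c_n(I)}$, where the sum has one term for each $n$-view of an
  interval of length $k$.
\end{lemma}
\begin{proof}
  The left side is the dimension of $\sum_{|I|=k}W(I)$. In the definition
  of $W(I)$, replace $W(S,I)$ by $A(S\cap I)^*$ whenever $\rk S>n$. The
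  resulting space contains $W(I)$ and depends only on the $n$-view of $I$.
  By~\eqref{eq:cut}, its dimension is at most $2^{c_n(I)}$.
\end{proof}

\section{Constructing the filling from $D$}\label{ss:forms}

A cell $S$ of rank $n>0$ is a \emph{host} for $I$ if it is the only cell
of rank $n$ that meets $I$. Its \emph{cost} $c(I,S)$ is the
sum~\eqref{eq:cost} with the term for $S$ omitted.

Suppose that a host $S_I$ has been chosen for every interval $I$ with
$D(|I|)\ne0$. Let $\mathscr V_n$ be the set of $n$-views of those
intervals whose host has rank $n$. A view $\nu\in\mathscr V_n$ determines
the numbers
\[k(\nu)=|I|,\qquad s(\nu)=|S_I\cap I|,\qquad c(\nu)=c(I,S_I).\]
It also determines the integer $p(\nu)$ such that the last point of
$S_I\cap I$ is the $p(\nu)$th point of $S_I$.

\begin{proposition}\label{prop:fill}
  Suppose that for every $n>0$ one of the following holds:
  \begin{itemize}
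  \item[(a)] $\displaystyle\sum_{\nu\in\mathscr V_n}\dim
    D(k(\nu))\,2^{c(\nu)-s(\nu)}<1$;
  \item[(b)] there is $\lambda\in(1,2)$ such that, for every $p$,
    \[\sum_{\nu\in\mathscr V_n,\ p(\nu)=p}\dim D(k(\nu))\,
      2^{c(\nu)}\lambda^{-s(\nu)}\le\frac2\lambda-1.\]
  \end{itemize}
  Then there is a filling for which $D(k)\subseteq\E$ for all $k$.
\end{proposition}
\begin{proof}
  Choose any non-zero $\phi_0$. Suppose that the forms of rank less than
  $n$ have been chosen, and let $w$ be the size of the cells of rank $n$.

  Let $I$ have host $S$ of rank $n$ and view $\nu$. Let $U_\nu\subseteq
  A(I\setminus S)^*$ be the tensor product of the spaces $W(S',I)$ for
  $\rk S'<n$ and the spaces $A(S'\cap I)^*$ for $\rk S'>n$. It depends
  only on $\nu$, and $\dim U_\nu\le2^{c(\nu)}$. However the remaining forms
  are chosen, we shall have $W(I)\subseteq W(S,I)\otimes U_\nu$.

  Contract the elements of $D(k(\nu))\subseteq A(S\cap I)\otimes
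  A(I\setminus S)$ with those of $U_\nu$. The results span a space
  \[Q_\nu\subseteq A(s(\nu)),\qquad
    \dim Q_\nu\le\dim D(k(\nu))\,2^{c(\nu)}.\]
  If $W(S,I)$ annihilates $Q_\nu$, then $W(I)$ annihilates $D(k(\nu))$.
  For $0\le t\le w$ put
  \[L_t=\sum_{\nu\in\mathscr V_n,\ p(\nu)\le t}
    A(p(\nu)-s(\nu))\,Q_\nu\,A(t-p(\nu))\subseteq A(t).\]
  The points of $S\cap I$ are consecutive in $S$, so any non-zero $\phi_n$
  that vanishes on $L_w$ will do. It remains to show that $L_w\ne A(w)$.

  In case (a) this holds because $\dim L_w\le\sum_\nu2^{w-s(\nu)}\dim
  Q_\nu<2^w$.

  In case (b) we use the argument of Golod and Shafarevich. Put $a_t=\dim
  A(t)/L_t$, so that $a_0=1$. We have
  \[L_t=L_{t-1}A(1)+\sum_{p(\nu)=t}A(t-s(\nu))Q_\nu,\qquad
    L_{t-s(\nu)}Q_\nu\subseteq L_{t-1}A(1).\]
  Hence $a_t\ge2a_{t-1}-\sum_{p(\nu)=t}a_{t-s(\nu)}\dim Q_\nu$. Assume
  inductively that $a_{t'}\ge\lambda a_{t'-1}$ for $1\le t'<t$. Then
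  $a_{t-s}\le\lambda^{1-s}a_{t-1}$ for $1\le s\le t$, so
  \[a_t\ge a_{t-1}\bigl(2-\lambda(2/\lambda-1)\bigr)=\lambda a_{t-1}.\]
  Thus $a_w\ge\lambda^w>0$.
\end{proof}

\section{Constructing the tiling}\label{ss:tiling}

Fix $\eps$ and $d$ as in Theorem~\ref{thm:main}. In this section and the
next, ``large'' means large in terms of $\eps$ and $d$. Put
\[q=\lceil20/\eps\rceil,\qquad C=q(d+5),\]
and choose an integer $\gamma\ge2$ with $2Cq\gamma\le2^\gamma$. Let
$\gamma_i=2^i\gamma$ for $i\in\N$. Let $\Gamma_i$ be the set of the $2^i$
sums of distinct numbers among $2^{\gamma_0},\dots,2^{\gamma_{i-1}}$; thus
$\Gamma_0=\{0\}$.

For $n\ge q\gamma$, let $i(n)$ be the largest $i$ with $q\gamma_i\le n$,
and let $b(n)=\lceil Cn/2^{i(n)}\rceil$. Then
\begin{equation}\label{eq:ib}
  \frac n{2q}<\gamma_{i(n)}\le\frac nq,\qquad
  Cq\gamma\le b(n)\le2Cq\gamma\le2^\gamma.
\end{equation}
A \emph{candidate of rank $n$} is a set
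\[a+\Gamma_{i(n)}+\{0,\dots,b(n)-1\},\]
where the \emph{anchor} $a$ is a positive odd multiple of $2^n$. Its
\emph{skeleton} is $a+\Gamma_{i(n)}$. The binary digits of the three
summands occupy disjoint sets of positions. The candidate is contained in
$[a,a+2^{\gamma_{i(n)}})\subseteq[a,a+2^{n/q})$, and its size
$w_n=2^{i(n)}b(n)$ satisfies
\begin{equation}\label{eq:w}
  Cn\le w_n\le Cn+n\le Cn(1+1/q).
\end{equation}

A skeleton of rank $n$ is obtained from any one of its points by altering
the digits in positions $\gamma_0,\dots,\gamma_{i(n)-1}$ in all possible
ways. Since $i(n)$ is non-decreasing, a skeleton that meets a skeleton of
higher rank is contained in it. Different skeletons of equal rank are
disjoint, and every integer lies in only finitely many skeletons.

The \emph{cells} of positive rank are the candidates whose skeleton is not
contained in a skeleton of higher rank. Their skeletons are disjoint and
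consist of multiples of $2^\gamma$, so by~\eqref{eq:ib} the cells are
disjoint too. Every remaining point of $\N$ is a cell of rank $0$. This
defines a tiling.

An \emph{$m$-block} is an interval $[p,p+2^m)$ with $2^m\mid p$.

\begin{lemma}\label{lem:block}
  Let $m\ge\gamma$, and let $B=[p,p+2^m)$ be an $m$-block.
  \begin{itemize}
  \item[(i)] At most one cell of rank $\ge m$ meets $B$. If $S$ is such a
    cell, of rank $n$, then $p$ lies in the skeleton of $S$, and
    \[S\cap B=p+\Gamma_i+\{0,\dots,b(n)-1\},\qquad
      i=\min\bigl\{i(n),\#\{l\colon\gamma_l<m\}\bigr\}.\]
  \item[(ii)] If $m\ge q\gamma$ and $p>0$, then such a cell exists.
  \item[(iii)] In the situation of \textup{(ii)}, the other cells that
    meet $B$ are contained in $B$. Their ranks, and their positions
    relative to $p$, are determined by $m$ and the pair $(i,b(n))$.
  \end{itemize}
\end{lemma}
\begin{proof}
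  (i) Take a point of $S\cap B$ and erase its digits in positions below
  $m$. The result is $p$, and it lies in the skeleton of $S$. This gives
  uniqueness. The set $S\cap B$ consists of the points of $S$ that agree
  with $p$ from position $m$ on, which gives the formula.

  (ii) The point $p$ is the anchor of a candidate of rank at least $m$.
  So it lies in the skeleton of a cell of rank at least $m$.

  (iii) The candidates of rank less than $m$ that meet $B$ lie in $B$, and
  are placed in the same way in every $m$-block. Such a candidate fails to
  be a cell exactly when its skeleton lies in the skeleton of another one
  of them of higher rank, or in $p+\Gamma_i$. The cells of rank $0$ fill
  up what is left of $B\setminus S$.
\end{proof}

\begin{lemma}\label{lem:apart}
  If $S\ne S'$ are cells with $0<n=\rk S\le\rk S'$, then the distance
  between $S$ and $S'$ exceeds $2^{n-2}$.
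\end{lemma}
\begin{proof}
  Let $a$ be the anchor of $S$, so $S\subseteq[a,a+2^{n/q})$. By
  Lemma~\ref{lem:block}(i), $S'$ misses $[a,a+2^n)$. If $u\in
  S'\cap[a-2^n,a)$, then by the same lemma the digits of $u-(a-2^n)$ in
  positions $n-1$ and $n-2$ are not both $1$, because no two of the
  $\gamma_l$ are consecutive. So $u<a-2^{n-2}$.
\end{proof}

A cell $S$ \emph{spans} the integer $u$ if $\min S\le u\le\max S$. A cell
that meets an interval $I$ without being contained in it spans an endpoint
of $I$.

\begin{lemma}\label{lem:span}
  The cells of positive rank at most $n$ that span a given integer have
  total size at most $Cn(1+4/q)$.
\end{lemma}
\begin{proof}
  Let two such cells have ranks $n_2\le n_1$. Their least points differ by
  less than $2^{n_1/q}$, so $n_2-2<n_1/q$ by Lemma~\ref{lem:apart}. As
  $n_2\ge4$, this gives $n_2\le2n_1/q$. The ranks therefore decrease
  geometrically, and by~\eqref{eq:w} the total size is at most
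  $Cn(1+1/q)/(1-2/q)\le Cn(1+4/q)$.
\end{proof}

\begin{lemma}\label{lem:views}
  Let $k$ be large, let $K=\lfloor\log k\rfloor$, and let $I$ range over
  the intervals of length $k$.
  \begin{itemize}
  \item[(i)] At most one cell of rank $\ge K+3$ meets any given $I$.
  \item[(ii)] There are at most $k^2$ different $(K+2)$-views.
  \item[(iii)] $c_{K+2}(I)\le(8Cq+2C)(K+3)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part (i) follows from Lemma~\ref{lem:apart}, since $k<2^{K+1}$.

  The interval $I$ lies in two consecutive $(K+3)$-blocks. By
  Lemma~\ref{lem:block}(iii), its view is determined by $\min I$ modulo
  $2^{K+3}$ and by the pairs $(i,b)$ of these blocks; the block that
  starts at $0$ counts as one more possibility. There are $O(K)$ pairs, so
  there are $O(kK^2)$ views. This proves (ii).

  By Lemma~\ref{lem:block}(i), the cell of rank $\ge K+3$ in one of these
  blocks has $2^ib$ points there, with $2^i\gamma\le2(K+3)$ and
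  $b\le2Cq\gamma$. So the first sum in~\eqref{eq:cost} is at most
  $8Cq(K+3)$. The second is at most $2C(K+3)$, by Lemma~\ref{lem:span}
  applied to the two endpoints of $I$.
\end{proof}

\begin{proposition}\label{prop:GK}
  For every filling of this tiling, $\GKdim A/\E\le4000(d+5)/\eps^2$.
\end{proposition}
\begin{proof}
  Lemmas~\ref{lem:growth} and~\ref{lem:views} give $\dim A(k)/\E(k)\le
  k^2(8k)^{8Cq+2C}$ for large $k$. Hence
  \[\GKdim A/\E\le8Cq+2C+3\le9Cq=9q^2(d+5),\]
  and $q\le21/\eps$.
\end{proof}

\section{Choosing the hosts}\label{ss:hosts}

We keep the tiling of~\S\ref{ss:tiling}. Let $k$ be large and not
$\eps$-exceptional, and let $I$ be an interval of length $k$. Put
\[K=\lfloor\log k\rfloor,\qquad m=\lceil(1-16/q)K\rceil,\qquad
  z=\gamma_{i(2K)}.\]
Then $K/q<z\le2K/q\le m$ and $q\gamma\le m\le K-1$.

Call a cell \emph{high} if its rank is at least $m$, and \emph{low} if its
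rank is positive and less than $m$. Call a $z$-block \emph{marked} if it
meets a high cell. By Lemma~\ref{lem:block}(i), it then meets only one.

\begin{lemma}\label{lem:piece}
  A high cell of rank at most $2K$ lies in a single $z$-block. A cell of
  rank at least $K-1$ has at least $C(K-1)$ points in every $z$-block that
  it meets.
\end{lemma}
\begin{proof}
  Let $n\ge m$ be the rank. If $i(n)\le i(2K)$, in particular if $n\le2K$,
  the cell lies in the $z$-block that starts at its anchor, and it has
  $w_n\ge Cn$ points. If $i(n)>i(2K)$, then by Lemma~\ref{lem:block}(i) it
  has $2^{i(2K)}b(n)\ge Cqz>CK$ points in each $z$-block that it meets.
\end{proof}

\begin{lemma}\label{lem:ends}
  At most one endpoint of $I$ lies in a marked block.
\end{lemma}
\begin{proof}
  Suppose that $\min I$ and $\max I$ lie in marked blocks, which start at
  $p$ and $p'$ respectively. By Lemma~\ref{lem:block}(i), $p$ lies in the
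  skeleton of a high cell. So $p=p_1+p_2$, where $2^m\mid p_1$ and $p_2$
  is a sum of distinct numbers $2^{\gamma_l}$ with $z\le\gamma_l<m$. Write
  $p'=p_1'+p_2'$ in the same way. Then
  \[k=(p_1'-p_1)+(p_2'-p_2)+e,\qquad|e|\le2^z.\]
  The first term is a multiple of $2^m$ between $0$ and $2^{K+2}$, so
  $\omega(p_1'-p_1)\le K+2-m$. Since $m/z<q$, at most $\log q+1$ of the
  $\gamma_l$ lie in $[z,m)$, so $\omega(p_2'-p_2)\le\log q+1$. Finally
  $\omega(e)\le z$. As $K$ is large,
  \[\omega(k)\le\frac{18K}q+\log q+3<\frac{20K}q\le\eps\log k,\]
  and $k$ is $\eps$-exceptional, a contradiction.
\end{proof}

\begin{proposition}\label{prop:host}
  The interval $I$ has a host $S$ such that
  \[c(I,S)-(1-1/q)\,|S\cap I|\le-CK/q.\]
\end{proposition}
\begin{proof}
  Call a marked block \emph{inner} if it is contained in $I$. The interval
  $I$ contains a $(K-1)$-block that does not start at $0$. By
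  Lemma~\ref{lem:block}, the first point of that block lies in a cell of
  rank at least $K-1$, so this cell meets an inner block. Among the cells
  that meet inner blocks, let $T$ be one of highest rank. Then $\rk T\ge
  K-1$, and Lemma~\ref{lem:piece} gives
  \begin{equation}\label{eq:T}
    (1-1/q)\,|T\cap I|\ge(1-1/q)\,C(K-1)\ge CK(1-2/q).
  \end{equation}

  We claim that every cell of rank $n\ge\rk T$ that meets $I$ is a host.
  Suppose that two cells of rank $n$ meet $I$, and let $a$ be the smaller
  anchor. Then $I$ contains $[a+2^n,a+2^{n+1})$. The point $a+2^n$ is a
  multiple of $2^{n+1}$, so it lies in a cell of rank greater than $n$.
  This cell meets an inner block, contrary to the choice of $T$.

  Next, consider a high cell $S\ne T$ that meets $I$. If $S$ meets an inner
  block, then $\rk S<\rk T$, so $\rk S\le K+2$ by
  Lemma~\ref{lem:views}(i). By Lemma~\ref{lem:piece}, $S$ lies in that
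  block, hence in $I$. It contributes nothing to the cost of a host of rank
  at least $\rk T$. If $S$ meets no inner block, then it meets a marked
  block that contains an endpoint of $I$. By Lemma~\ref{lem:ends} there is
  at most one such cell; if there is one, we call it $T'$.

  We now estimate the contribution of the low cells. Each contributes at
  most half its size, and only if it spans an endpoint of $I$. By
  Lemma~\ref{lem:span}, those that span a given endpoint contribute at
  most
  \[\tfrac12CK(1-16/q)(1+4/q)\le\tfrac12CK(1-12/q).\]
  If the endpoint lies in a marked block, we can do better. A low cell of
  rank $n$ that spans it is within $2^{n/q}+2^z$ of a high cell, so $n\le
  z+3$ by Lemma~\ref{lem:apart}. Such cells contribute at most
  $\frac12C(z+3)(1+4/q)\le2CK/q$. The total contribution of the low cells
  is therefore at most
  \[CK(1-12/q)\ \text{ in all cases},\qquad
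    \tfrac12CK(1-8/q)\ \text{ if $T'$ exists}.\]

  There are three cases.

  \smallskip\noindent\textbf{Case 1.} There is no cell $T'$. Take $S=T$.
  Then $c(I,S)\le CK(1-12/q)$, and we conclude by~\eqref{eq:T}.

  \smallskip\noindent\textbf{Case 2.} Either $\rk T'<\rk T$, or $|T'\cap
  I|\le CK/2$. Take $S=T$. In the first alternative $\rk T'\le K+2$, and
  $T'$ contributes at most half its size. So in both alternatives $T'$
  contributes at most $\frac12CK(1+2/q)$. Hence $c(I,S)\le CK(1-3/q)$, and
  we conclude by~\eqref{eq:T}.

  \smallskip\noindent\textbf{Case 3.} We have $\rk T'>\rk T$ and $|T'\cap
  I|>CK/2$. Take $S=T'$. Now $\rk T\le K+2$, so $T$ lies in an inner block
  and contributes nothing. Hence $c(I,S)\le\frac12CK(1-8/q)$, while
  $(1-1/q)|S\cap I|\ge\frac12CK(1-1/q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:thin}}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
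  Take the tiling of~\S\ref{ss:tiling}. If $N$ is large, then
  Proposition~\ref{prop:host} provides a host for every interval $I$ with
  $D(|I|)\ne0$. We verify condition (b) of Proposition~\ref{prop:fill} with
  $\lambda=2^{1-1/q}$.

  Fix $n,p,k$, and put $K=\lfloor\log k\rfloor$. There are at most $k^3$
  views $\nu\in\mathscr V_n$ with $p(\nu)=p$ and $k(\nu)=k$. Indeed, if
  $n\le K+2$, then $\nu$ is determined by the $(K+2)$-view of $I$. If $n\ge
  K+3$, the host is the only cell of rank $\ge K+3$ that meets $I$, so
  $\nu$ is determined by the $(K+2)$-view and the position in $I$ of the
  $p$th point of the host. In both cases Lemma~\ref{lem:views}(ii) gives
  the bound.

  By Proposition~\ref{prop:host}, each of these views satisfies
  \[2^{c(\nu)}\lambda^{-s(\nu)}\le2^{-CK/q}\le(2/k)^{d+5}.\]
  The sum in (b) is therefore at most $2^{d+5}\sum_{k\ge N}k^{-2}$, which
  is less than $2/\lambda-1$ for large $N$.

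  So there is a filling with $D(k)\subseteq\E$ for all $k$. By
  Lemma~\ref{lem:ideal}, $A/\E$ is an infinite dimensional graded image of
  $A/\langle D\rangle$, and Proposition~\ref{prop:GK} bounds its
  Gelfand-Kirillov dimension.
\end{proof}

\begin{lemma}\label{lem:exceptional}
  At most $9n^{\eps\log(8/\eps)}$ integers in $[1,n]$ are
  $\eps$-exceptional.
\end{lemma}
\begin{proof}
  In a shortest expression of $k\ge1$ as a sum of terms $\pm2^i$, the
  exponents are distinct. If $2^e$ is the largest term, then $-2^{e-1}$
  does not occur, so $k\ge2^{e-1}$. For $k\le n$, the exponents are thus
  chosen among $L\le\log n+2$ values. The number of exceptional $k\le n$ is
  at most
  \[\sum_{j\le\eps\log n}\binom Lj2^j\le\eps^{-\eps\log n}(1+2\eps)^L
    \le9n^{\eps\log(1/\eps)+3\eps}.\qedhere\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:thin}}
We rescale the degrees so that they avoid the exceptional set. Choose
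$\eps$ with $\eps\log(8/\eps)\le\delta/2$.

Fix $k$. By Lemma~\ref{lem:exceptional}, the set of $\beta\in[\frac12,1]$
such that $|\beta k-\ell|<1$ for some exceptional $\ell$ has measure at
most $18k^{\delta/2-1}$. The sum of these measures, over the
$k\in[2^t,2^{t+1})$ with $D(k)\ne0$, is at most $36\cdot2^{-t\delta/2}$.
If $N$ is large, the sum over all $t$ is less than $\frac12$. So we may fix
$\beta\in[\frac12,1]$ such that $|\beta k-\ell|\ge1$ whenever $D(k)\ne0$
and $\ell$ is exceptional.

Consider the sequence $\sigma_i=\lfloor(i+1)\beta\rfloor-\lfloor
i\beta\rfloor$ of zeros and ones. Its factor of length $k$ that starts
with $\sigma_i$ depends only on the position of $i\beta$ among the points
$0,-\beta,\dots,-k\beta$ of $\mathbb R/\mathbb Z$. So there are at most
$k+1$ factors $u$ of length $k$. The number $\ell(u)$ of ones in such a
factor satisfies $|\ell(u)-\beta k|<1$.

For a factor $u$ of length $k$, define a linear surjection $\pi_u\colon
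A(k)\to A(\ell(u))$ as follows. If a monomial has the letter $x$ at all
positions where $u$ has a zero, delete these letters. Otherwise send the
monomial to $0$. Let $D'(\ell)$ be the sum of the spaces $\pi_u(D(k))$,
over all $k$ and all factors $u$ of length $k$ with $\ell(u)=\ell$.

At most four values of $k$ contribute to $D'(\ell)$, all less than
$2\ell+2$. Hence $\dim D'(\ell)\le4(2\ell+2)^{d+1}$, which is at most
$\ell^{d+2}$ for large $\ell$. Moreover $D'(\ell)=0$ if $\ell<N/2-1$ or if
$\ell$ is exceptional. For large $N$, Theorem~\ref{thm:main} gives a
graded ideal $\E'$ of infinite codimension that contains every $D'(\ell)$,
with $\GKdim A/\E'\le4000(d+7)/\eps^2$.

Put $J(k)=\bigcap_u\pi_u^{-1}(\E')$, where $u$ ranges over the factors of
length $k$, and $J=\bigoplus_kJ(k)$. Since
$\pi_{uu'}(fg)=\pi_u(f)\pi_{u'}(g)$ for $f,g$ of the appropriate degrees,
$J$ is an ideal. It contains every $D(k)$, and $J(k)\ne A(k)$ because
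$\pi_u$ is onto. The growth functions $v$ of $A/J$ and $v'$ of $A/\E'$
satisfy $v(n)\le4(n+1)v'(n)$. So $\GKdim A/J\le\GKdim A/\E'+1$, and we may
take $G=4001/\eps^2$.\qed

\section{Proof of Theorem~\ref{thm:windows}}\label{ss:windows}

Here we need only two ranks for each window, and the cells are arithmetic
progressions. Put $n_j=\log N_j$. The hypotheses give $n_1\ge13$ and
$n_{j+1}\ge\Lambda n_j$.

We first choose the sizes $w_j$ of the cells. Write
$t_j=w_1+\cdots+w_j$, with $t_0=0$. Let $w_j$ be the least integer such
that
\begin{equation}\label{eq:wj}
  w_j/2>(d+2)n_j+d/3+t_{j-1}+1.
\end{equation}
Then $t_j\le3t_{j-1}+2(d+2)n_j+d\le3t_{j-1}+2.2dn_j$. Summing the
resulting geometric series, we get
\begin{equation}\label{eq:tj}
  t_j\le3.2dn_j\qquad\text{and}\qquad
  t_j\le\frac{2\Lambda}{\Lambda-3}(d+2)n_j+3^jd.
\end{equation}

Next we choose steps $u_j$ and periods $P_j$, by induction. Put $u_1=1$.
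For $j\ge2$, let $u_j$ be the largest multiple of $2P_{j-1}$ not exceeding
$N_j/(5w_j)$. For all $j$, let $P_j$ be the largest multiple of $u_j$ not
exceeding $\frac34N_j$. For $j\ge2$ we have
\[5w_j\cdot2P_{j-1}\le16dn_j\cdot2N_{j-1}\le2N_j^{1/5}n_j\le N_j,\]
so $u_j\ge N_j/(10w_j)>0$. Also $w_1\le3.2dn_1\le N_1/5$. Thus, for all
$j$,
\[w_ju_j\le N_j/5,\qquad0.74N_j\le P_j\le0.75N_j.\]

The cells of \emph{level} $j$ are the sets
\[\{hP_j+su_j\colon1\le s\le w_j\},\qquad h\in\N.\]
They have rank $2j-1$ if $h$ is odd, and rank $2j$ if $h$ is even. They
contain no multiple of $P_j$. Cells of higher level consist of multiples of
$u_{j+1}$, hence of $2P_j$. So all these cells are disjoint. The remaining
points are cells of rank $0$.

\begin{lemma}\label{lem:hostwindow}
  Every interval $I$ of length $k\in[N_j,\frac54N_j]$ has a host $S$ of
  level $j$ with $c(I,S)-|S\cap I|\le t_{j-1}+1-w_j/2$.
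\end{lemma}
\begin{proof}
  Since $k\ge P_j+N_j/5$, the interval contains a cell $T$ of level $j$.
  Two cells of level $j$ and equal rank are at distance at least
  $2P_j-N_j/5>k$. So at most one other cell $T'$ of level $j$ meets $I$,
  and both $T$ and $T'$ are hosts.

  Since $k<2P_j$, the cells of higher level contribute at most $1$ to the
  cost. Each endpoint of $I$ is spanned by at most one cell of each level,
  so the cells of lower level contribute at most $t_{j-1}$.

  If $T'$ exists, $\rk T'>\rk T$ and $|T'\cap I|>w_j/2$, take $S=T'$; then
  $T$ contributes nothing. Otherwise take $S=T$; then $|S\cap I|=w_j$, and
  $T'$ contributes at most $w_j/2$.
\end{proof}

We verify condition (a) of Proposition~\ref{prop:fill} for
$n\in\{2j-1,2j\}$. Let $I$ have length $k\in[N_j,\frac54N_j]$. It contains
at most one multiple of $2P_j$. Its $n$-view is determined by $k$, by $\min
I$ modulo $2P_j$, and by whether that multiple lies in a cell of higher
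level. Hence
\[\#\mathscr V_n\le(N_j/4+1)\cdot4P_j\le N_j^2.\]
Moreover $\dim D(k)\le2^{d/3}N_j^d$. By Lemma~\ref{lem:hostwindow}
and~\eqref{eq:wj}, the sum in (a) is less than $1$. So there is a filling
with $D(k)\subseteq\E$ for all $k$.

It remains to bound the growth of $A/\E$. Given $k$, choose $j$ with
$u_j\le k<u_{j+1}$. An interval $I$ of length $k$ contains at most one
point of a cell of level greater than $j$, and this point is a multiple of
$2P_j$. So $c_{2j}(I)\le t_j+1$, and the number of $2j$-views is at most
$2P_j(k/(2P_j)+2)\le k+3N_j$. Lemma~\ref{lem:growth} gives
\[\dim A(k)/\E(k)\le(k+3N_j)\,2^{t_j+1}.\]
As $k\to\infty$, we have $N_j\le10w_jk$, so $N_j\le k^{1+o(1)}$. We also
have $3^j=o(n_j)$. By~\eqref{eq:tj},
\[\dim A(k)/\E(k)\le k^{1+\frac{2\Lambda}{\Lambda-3}(d+2)+o(1)}.\]
Summing over $k$ gives the bound in Theorem~\ref{thm:windows}, and $A/\E$
is infinite dimensional by Lemma~\ref{lem:ideal}.\qed

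\section{Lower bounds on growth}\label{ss:lower}

We now prove Theorem~\ref{thm:lower}. Given $h\times h$ matrices
$M_{s,x},M_{s,y}$ over $\K$ for $1\le s\le k$, define a linear map
$A(k)\to\K^h$ on monomials by
\[z_1\cdots z_k\mapsto M_{1,z_1}\cdots M_{k,z_k}e_1,\]
where $e_1$ is the first standard basis vector. If this map is onto, we
call it a \emph{test of size $h$}.

\begin{lemma}\label{lem:test}
  Let $B=A/J$ be graded and infinite dimensional, and let $k\ge1$. Then
  there is a test of size $h$, with $1\le h\le\dim B(k)$, that vanishes on
  $J(k)$.
\end{lemma}
\begin{proof}
  Put $b=\dim B(k)$ and $L=(b+1)k$. Since $B(L)\ne0$, there is a non-zero
  form $\psi_L$ on $A(L)$ that vanishes on $J(L)$. For $t=L,L-1,\dots,1$,
  define $\psi_{t-1}(f)=\psi_t(fz)$, choosing $z\in\{x,y\}$ at each step so
  that $\psi_{t-1}\ne0$. Each $\psi_t$ vanishes on $J(t)$.

  For $0\le l\le L-k$, let $h_l$ be the rank of the bilinear form
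  $(f,g)\mapsto\psi_{l+k}(fg)$ on $A(l)\times A(k)$. Then $1\le h_l\le b$.
  Start with $l=0$, and replace $l$ by some $l'\in[l,l+k]$ with
  $h_{l'}>h_l$ as long as this is possible. After at most $b-1$ steps we
  reach $l\le(b-1)k$ such that $h_{l+s}\le h_l$ for $0\le s\le k$. Put
  $h=h_l$.

  For $0\le s\le k$, consider
  \[V_s=\{g\mapsto\psi_{l+k}(fg)\colon f\in A(l+s)\}\subseteq A(k-s)^*.\]
  There is a monomial $\mu$ of degree $s$ such that
  $\psi_{l+k}(fg)=\psi_{l+s+k}(fg\mu)$ for all $f,g$. Hence $\dim V_s\le
  h_{l+s}\le h$. Moreover $\dim V_0=h$ and $V_k=\K$.

  Choose linear maps $F_s\colon A(k-s)\to\K^h$ whose coordinates span
  $V_s$, with $F_k(1)=e_1$. If $\chi\in V_{s-1}$ and $z\in\{x,y\}$, then
  the form $g\mapsto\chi(zg)$ lies in $V_s$. So there are matrices with
  $F_{s-1}(zg)=M_{s,z}F_s(g)$. Thus $F_0$ is a test of size $h$, and it
  vanishes on $J(k)$.
\end{proof}

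\begin{lemma}\label{lem:generic}
  For all $k\ge1$ and $r\in\N$, there are $f_1,\dots,f_r\in A(k)$ such that
  no test of size $h$, with $1\le h<r/(2k)$, vanishes on all of them.
\end{lemma}
\begin{proof}
  A test of size $h$ is given by $2kh^2$ matrix entries. The tuples in
  $A(k)^r$ on which it vanishes form a subspace of codimension $rh$. For
  $h<r/(2k)$ we have $rh-2kh^2\ge h$.

  Suppose that $\K$ is infinite. Over its algebraic closure, the tuples
  killed by some test of size $h$ form a constructible set of codimension
  at least $h$. There are finitely many $h$ to consider, and the
  $\K$-points of $A(k)^r$ are Zariski dense, so one of them avoids all
  these sets.

  If $\K$ is finite, the proportion of tuples killed by some test is at
  most $\sum_{1\le h<r/(2k)}|\K|^{-h}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $D(k)$ be spanned by the elements given by Lemma~\ref{lem:generic}
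  for $r=r_k$. By Lemma~\ref{lem:test}, every infinite dimensional graded
  image $B$ of $A/\langle D\rangle$ satisfies $\dim B(k)\ge r_k/(2k)$ for
  all $k\ge1$.

  Now let $J$ be any ideal of infinite codimension that contains every
  $D(k)$. The homogeneous components of highest degree of the elements of
  $J$ span a graded ideal $\bar J$, which still contains every $D(k)$. The
  algebras $A/J$ and $A/\bar J$ have the same growth function with respect
  to $x,y$. So the bound for $A/\bar J$ applies to $A/J$.
\end{proof}

\end{document}
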